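\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newenvironment{restate}[1]
{\par\medskip\noindent\textbf{Theorem~\ref{#1}.}\ \itshape}{\par}
\newcommand{\G}{\mathcal{G}}
\newcommand{\W}{\mathcal{W}}

\title{A Short Proof that the Recursive Measure of Voting Power\\ Satisfies Reasonable Postulates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abizadeh and Vetta proved that their recursive measure of voting power satisfies the iso-invariance, dummy, dominance, donation, minimum-power bloc, and quarrel postulates. We give a short proof by solving the recursion. If the prices $1,2,4,\dots$ are handed to the players in random order, then a player's efficacy score is the probability that it belongs to the cheapest set of players whose votes suffice for the outcome. A dummy never belongs to this set, and a player who does belong keeps its place when the voting rule changes in its favour. The postulates follow in a few lines each.
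\end{abstract}

\section{Introduction}

The case for a measure of voting power usually has two parts. One is conceptual, and explains why the quantity measured deserves to be called power. The other is mathematical, and verifies that the measure obeys certain postulates: for instance, that a player does not become weaker by receiving another player's vote.\footnote{The standard account of these postulates is Felsenthal and Machover (1998).} For the measure of Penrose (1946) and Banzhaf (1965), the second part is easy. That measure is the probability of a single event, that the player is decisive, and one need only see how a change of rule affects this event.

Decisiveness, however, gives nobody credit for an overdetermined outcome. When all three members of a committee support a motion under majority rule, none is decisive. The \emph{Recursive Measure} ($RM$) of Abizadeh (2022) and Abizadeh and Vetta (2021) assigns partial credit by averaging, repeatedly, over the ways in which the successful side could lose a member and still prevail. Each member of the committee receives $\frac23$.

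Abizadeh and Vetta (2021) prove that $RM$ satisfies six sets of postulates: \emph{iso-invariance}, \emph{dummy}, \emph{dominance}, \emph{donation}, \emph{minimum-power bloc}, and \emph{quarrel}.\footnote{Our statements of the postulates, and our comparisons with the original proofs, refer to the arXiv version. The journal version of 2024 adds an axiomatic characterization; we have seen only its abstract.} The difficulty is that a change of rule alters both the terms of each average and their number. Their proof tracks these changes through ten lemmas, with separate inductions for dummies, dominance, partial donation, full donation, and quarrels.

In this paper we remove the difficulty by writing $RM$, too, as the probability of a single event, on a probability space that does not depend on the voting rule. Give the players the prices $1,2,4,\dots$ in random order, and select the cheapest set of players whose votes suffice for the outcome. A player's score is exactly its probability of being selected. In the committee, the two cheapest members are selected, which accounts for the $\frac23$. Proving this formula takes the only induction in the paper. Two rules can then be compared at the same prices, with no averages to estimate.

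The ingredients have precedents. Abizadeh and Vetta interpret their scores through a random walk, whose transition probabilities depend on the game; our random set has the distribution of that walk's endpoint. That deleting dispensable elements in a fixed order yields a lexicographically optimal set is familiar from the reverse-delete algorithm of Kruskal (1956) and the preferred explanations of Junker (2004).\footnote{Random orderings of voters go back to Shapley and Shubik (1954). For membership in a minimal sufficient set as a test of causal contribution, see Wright (1985) and Braham and van Hees (2009).} Finally, the idea of deriving the dominance and bloc postulates from a comparison of two games is due to Felsenthal and Machover (1998), who use their transfer postulate for this purpose. Our contribution is the formula for $RM$ and the comparison theorem it yields. No result from these works is assumed below.

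\section{The Voting Model}

We first fix terminology, and then describe the two objects that our formula relates: loyal children and sufficient sets.

\subsection{Simple Voting Games}

Each player in $[n]=\{1,\dots,n\}$ votes \textsc{yes} or \textsc{no}. We identify a \emph{division} with its set $S$ of \textsc{yes}-voters, and write $S+k$ for $S\cup\{k\}$ and $S-k$ for $S\setminus\{k\}$. A \emph{game} $\G$ is given by a family $\W$ of \emph{winning} sets that is \emph{monotonic}, meaning closed under taking supersets. The outcome at $S$ is \textsc{yes} if $S\in\W$; otherwise it is \textsc{no}, and $S$ is \emph{losing}. A game in which both outcomes occur is a \emph{simple voting game}. We also allow the two constant games, since a quarrel can produce them.

A player is \emph{successful} at $S$ if its vote agrees with the outcome, and \emph{decisive} if switching its vote would change the outcome. By monotonicity, only a successful player can be decisive. A \emph{dummy} is a player who is decisive at no division.

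\subsection{Loyal Children and Sufficient Sets}

A \emph{loyal child} of $S$ is a division with the same outcome, obtained by switching the vote of one successful player. We write $LC(S)$ for the set of loyal children of $S$.

A set $T$ of successful players is \emph{sufficient} at $S$ if their votes guarantee the outcome, however the others vote. If $S$ wins, the sufficient sets are the winning subsets of $S$. If $S$ loses, they are the sets $T\subseteq[n]\setminus S$ for which $[n]\setminus T$ loses. The set of all successful players is always sufficient.

Exchanging the labels \textsc{yes} and \textsc{no}, on both votes and outcomes, preserves monotonicity, success, decisiveness, loyal children, and sufficiency. When studying a division we may therefore suppose, \emph{by symmetry}, that it wins.

\section{The Recursive Measure of Voting Power}

This section recalls the measure and states the two theorems on which the rest depends. All proofs are in the Appendix.

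\subsection{The Recursive Formulation}

The \emph{efficacy score} of player $i$ at $S$ is
\[
\alpha_i(S)=
\begin{cases}
1 & \text{if $i$ is decisive at $S$,}\\
0 & \text{if $i$ is unsuccessful at $S$,}\\
\frac{1}{|LC(S)|}\sum_{T\in LC(S)}\alpha_i(T) & \text{otherwise.}
\end{cases}
\]
In the last case $LC(S)$ is nonempty, because $i$'s own vote can be switched. The recursion terminates because each step reduces the number of successful players. Given a distribution $\mathbb{P}$ on divisions, the measure is $RM_i=\sum_S\alpha_i(S)\,\mathbb{P}(S)$. The postulates concern its \emph{a priori} form,
\[
RM'_i(\G)=\frac1{2^n}\sum_{S\subseteq[n]}\alpha_i(S).
\]
In stating them we write $\psi_i$ for $i$'s a priori power in $\G$. A hat marks the corresponding object in a second game $\hat\G$.

\subsection{A Random-Price Formulation}

Order the players uniformly at random and give them the prices $1,2,4,\dots,2^{n-1}$ in that order. The price of a set is the sum of its members' prices. Each price exceeds the sum of all smaller ones, so:
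\begin{equation}\label{eq:lex}
\text{of two distinct sets, the dearer one contains the dearest player on which they differ.}
\end{equation}
In particular there are no ties. Let $C(S)$ be the cheapest sufficient set at $S$.

\begin{theorem}\label{thm:formula}
For every player $i$ and division $S$, we have $\alpha_i(S)=\Pr[i\in C(S)]$.
\end{theorem}

\subsection{Calculating an Efficacy Score via Prices}

Take Abizadeh and Vetta's example, the game with quota $8$ and weights $5,4,3,2$, and let everyone vote \textsc{yes}. The candidates for $C(S)$ are $\{1,2\}$, $\{1,3\}$, and $\{2,3,4\}$. Player~2 is left out exactly when it is dearer than player~3 and player~1 is not the dearest of all. This has probability $\frac12\cdot\frac34=\frac38$. Hence $\alpha_2(S)=\frac58$, the value they obtain from the recursion.

\subsection{Comparing Two Games}

For games on the same players, write $\G\preceq_i\hat\G$ if $i$ is successful in $\hat\G$ at every division at which it is successful in $\G$. Equivalently, in passing from $\G$ to $\hat\G$, winning sets that contain $i$ stay winning, and losing sets that omit $i$ stay losing.

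\begin{theorem}\label{thm:compare}
If $\G\preceq_i\hat\G$, then $\alpha_i(S)\le\hat\alpha_i(S)$ for every $S$. Moreover, $RM'_i(\G)\le RM'_i(\hat\G)$, with equality only if $\G=\hat\G$.
\end{theorem}

Most of the postulates involve two distinct players $i$ and $j$. For $S\subseteq[n]\setminus\{i,j\}$, the \emph{profile} of $\G$ at $S$ is the list
\[
(w,x\mid y,z)\quad\text{of outcomes at}\quad (S,\ S+j\mid S+i,\ S+i+j),
\]
with $1$ for \textsc{yes} and $0$ for \textsc{no}. These four letters will always refer to the original game $\G$. Monotonicity gives $w\le x\le z$ and $w\le y\le z$. Player $i$ votes \textsc{no} to the left of the bar and \textsc{yes} to the right. Thus \emph{$\G\preceq_i\hat\G$ says that, in passing from $\G$ to $\hat\G$, no entry to the left of a bar rises and no entry to the right falls.}

\section{Minimal Adequacy Postulates}

We begin with the requirements that power ignore the players' names and the presence of dummies.

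\subsection{The Iso-Invariance Postulate}

Let $\sigma$ be a bijection from the players of $\G$ to those of $\hat\G$ that carries $\W$ onto $\hat\W$. The postulate requires:
\begin{itemize}
\item[] \textsc{(iso)}\quad $\hat\psi_{\sigma(i)}=\psi_i$ for every player $i$.
\end{itemize}

\begin{theorem}\label{thm:iso}
The iso-invariance postulate holds for $RM$.
\end{theorem}

\subsection{The Dummy Postulates}

Let $\hat\G$ arise from $\G$ by adding a dummy $d$, so that $S\in\hat\W$ exactly when $S-d\in\W$. The postulates require:
\begin{itemize}
\item[] \textsc{(dum-1)}\quad Every dummy $i$ has $\psi_i=0$.
\item[] \textsc{(dum-2)}\quad Every other player $i$ has $\psi_i>0$.
\item[] \textsc{(dum-3)}\quad $\hat\psi_i=\psi_i$ for every $i\ne d$.
\end{itemize}

\begin{theorem}\label{thm:dummy}
The three dummy postulates hold for $RM$.
\end{theorem}

\section{The Dominance Postulate}

Player $j$ \emph{weakly dominates} $i$ if, for every $S$ containing neither, $S+j$ wins whenever $S+i$ does; that is, if $y\le x$ in every profile. The dominance is \emph{strict} if, in addition, $y<x$ in some profile. The more useful partner should be the more powerful:
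\begin{itemize}
\item[] \textsc{(dom-1)}\quad If $j$ weakly dominates $i$, then $\psi_j\ge\psi_i$.
\item[] \textsc{(dom-2)}\quad If $j$ strictly dominates $i$, then $\psi_j>\psi_i$.
\end{itemize}

\begin{theorem}\label{thm:dom}
Both parts of the dominance postulate hold for $RM$.
\end{theorem}

\section{The Donation Postulates}

In a \emph{full donation} from $j$ to $i$, the vote of $j$ is replaced by a copy of the vote of $i$ before the rule is applied. This preserves monotonicity, and gives the game $\hat\G$ with profiles
\[
(w,w\mid z,z).
\]
A \emph{partial donation} gives any game $\hat\G$ lying between this one and $\G$, in the sense that its profiles have the form\footnote{Like every game here, $\hat\G$ is understood to be monotonic, in keeping with Abizadeh and Vetta's standing restriction to simple voting games. The inequalities alone do not force this, although their Lemma~A.4 suggests so. For example, with three players $i,j,k$, let $\W$ consist of the supersets of $\{i,j\}$, and let $\hat\W=\W\cup\{\{i\}\}$.}
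\[
(w,\hat x\mid\hat y,z),\qquad w\le\hat x\le x,\qquad y\le\hat y\le z.
\]
The recipient should lose nothing by a donation, and after a full one should also be as powerful as the donor was:
\begin{itemize}
\item[] \textsc{(don-1)}\quad After a partial donation, $\hat\psi_i\ge\psi_i$.
\item[] \textsc{(don-2)}\quad After a full donation, $\hat\psi_i\ge\max(\psi_i,\psi_j)$.
\end{itemize}

\begin{theorem}\label{thm:don}
The partial-donation and full-donation postulates hold for $RM$.
\end{theorem}

\section{The Minimum-Power Bloc Postulate}

Now merge $i$ and $j$ into one player $I$. For $S\subseteq[n]\setminus\{i,j\}$, the merged game $\hat\G$ has outcome $w$ at $S$ and outcome $z$ at $S+I$. The bloc should be as powerful as each of its members was:
\begin{itemize}
\item[] \textsc{(bloc-1)}\quad $\hat\psi_I\ge\max(\psi_i,\psi_j)$.
\end{itemize}

\begin{theorem}\label{thm:bloc}
The minimum-power bloc postulate holds for $RM$.
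\end{theorem}

\section{The Quarrel Postulate}

After a \emph{weak, symmetric quarrel} between $i$ and $j$, a side that includes both of them prevails exactly when it would previously have prevailed with just one of them.\footnote{This conception is defended in Abizadeh and Vetta (2022).} Thus $\hat\G$ has profiles
\[
\bigl(\min(x,y),\ x\mid y,\ \max(x,y)\bigr).
\]
Neither party should gain from the quarrel:
\begin{itemize}
\item[] \textsc{(quar-1)}\quad $\hat\psi_i\le\psi_i$.
\item[] \textsc{(quar-2)}\quad $\hat\psi_j\le\psi_j$.
\end{itemize}

\begin{theorem}\label{thm:quar}
A quarrel preserves monotonicity, and the quarrel postulate holds for $RM$.
\end{theorem}

\section{Conclusion}

The Recursive Measure is the probability of belonging to the cheapest sufficient set. The dummy postulates hold because a dummy is never worth paying for. The dominance, donation, bloc, and quarrel postulates hold for one common reason: the cheapest member of a family still contains $i$ after we add sets that contain $i$ and discard sets that do not. The same reason shows that a player's a priori power rises under any change of rule in its favour, however many other players the change involves.

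\section*{Appendix}

\subsection*{Proofs for Section 3}

\begin{restate}{thm:formula}
For every player $i$ and division $S$, we have $\alpha_i(S)=\Pr[i\in C(S)]$.
\end{restate}
\begin{proof}
By symmetry, let $S$ win. We use induction on $|S|$. Put $R=\{k\in S: S-k\in\W\}$, so that $LC(S)=\{S-k:k\in R\}$. The decisive players are those in $S\setminus R$, and by monotonicity they belong to every winning subset of $S$. Hence both sides equal $1$ if $i\in S\setminus R$. Both equal $0$ if $i\notin S$. This settles, in particular, the case in which $S$ has no loyal children.

Now let $i\in R$. For $k\in R$, let $E_k$ be the event that $k$ is the dearest member of $R$. Winning subsets of $S$ differ only within $R$, so (\ref{eq:lex}) has two consequences. First, on $E_k$, every winning subset of $S$ that contains $k$ is dearer than the winning set $S-k$, whence $C(S)=C(S-k)$. Second, $C(S-k)$ is determined by the relative order of $R-k$, and is therefore independent of $E_k$. Thus, by induction,
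\[
\Pr[i\in C(S)]=\sum_{k\in R}\Pr[E_k]\,\Pr[i\in C(S-k)]
=\frac1{|R|}\sum_{k\in R}\alpha_i(S-k)=\alpha_i(S).\qedhere
\]
\end{proof}

\begin{restate}{thm:compare}
If $\G\preceq_i\hat\G$, then $\alpha_i(S)\le\hat\alpha_i(S)$ for every $S$. Moreover, $RM'_i(\G)\le RM'_i(\hat\G)$, with equality only if $\G=\hat\G$.
\end{restate}
\begin{proof}
Use the same prices in both games, and suppose $i\in C(S)$. Then $i$ is successful at $S$ in both, so by symmetry let $S$ win in both. As $C(S)$ contains $i$, it still wins in $\hat\G$. Any subset of $S$ that omits $i$ and wins in $\hat\G$ already won in $\G$, so it is dearer than $C(S)$. Hence $i\in\hat C(S)$, and Theorem~\ref{thm:formula} gives both inequalities.

If the games have different outcomes at some $S$, then $i$ is successful there in $\hat\G$ but not in $\G$. Switching its vote makes $i$ successful in $\G$, and hence in $\hat\G$. So in $\hat\G$ it is successful whichever way it votes, which means that it is decisive. Thus $\alpha_i(S)=0<1=\hat\alpha_i(S)$, and $RM'_i(\G)<RM'_i(\hat\G)$.
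\end{proof}

\subsection*{Proofs for Section 4}

\begin{restate}{thm:iso}
The iso-invariance postulate holds for $RM$.
\end{restate}
\begin{proof}
Relabelling preserves success, decisiveness, and loyal children, and hence all scores.
\end{proof}

\begin{restate}{thm:dummy}
The three dummy postulates hold for $RM$.
\end{restate}
\begin{proof}
Removing a dummy from a sufficient set leaves a cheaper sufficient set. So no dummy belongs to $C(S)$, and Theorem~\ref{thm:formula} gives \textsc{(dum-1)}. Any other player has score $1$ at some division, which gives \textsc{(dum-2)}.

For \textsc{(dum-3)}, a uniform order of $[n]+d$ induces a uniform order of $[n]$. The set $\hat C(S)$ omits $d$, and the sufficient sets at $S$ in $\hat\G$ that omit $d$ are exactly the sufficient sets at $S-d$ in $\G$. By (\ref{eq:lex}), the two orders rank these sets alike. Hence $\hat C(S)=C(S-d)$, and so $\hat\alpha_i(S)=\alpha_i(S-d)$ for $i\neq d$. Now average over $S$.\footnote{The same conclusion follows for $RM$ under any distribution, provided that adding $d$ leaves the joint distribution of the other votes unchanged. Likewise, Theorem~\ref{thm:compare} applies division by division, so the proofs of \textsc{(don-1)} and of the quarrel postulate below work for any fixed distribution.}
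\end{proof}

\subsection*{Proofs for Section 5}

Let $\G^{ij}$ be the game $\G$ with the names of $i$ and $j$ exchanged. Its profiles are $(w,y\mid x,z)$, and iso-invariance gives
\begin{equation}\label{eq:swap}
RM'_i(\G^{ij})=RM'_j(\G).
\end{equation}

\begin{restate}{thm:dom}
Both parts of the dominance postulate hold for $RM$.
\end{restate}
\begin{proof}
If $y\le x$ in every profile, then $\G\preceq_i\G^{ij}$. If the dominance is strict, then also $\G\ne\G^{ij}$. Apply Theorem~\ref{thm:compare} and (\ref{eq:swap}).
\end{proof}

\subsection*{Proofs for Section 6}

\begin{restate}{thm:don}
The partial-donation and full-donation postulates hold for $RM$.
\end{restate}
\begin{proof}
A partial donation has $\hat x\le x$ and $\hat y\ge y$, so $\G\preceq_i\hat\G$. A full donation has profiles $(w,w\mid z,z)$. As $x$ and $y$ lie between $w$ and $z$, it satisfies both $\G\preceq_i\hat\G$ and $\G^{ij}\preceq_i\hat\G$. Apply Theorem~\ref{thm:compare} and (\ref{eq:swap}).
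\end{proof}

\subsection*{Proofs for Section 7}

\begin{restate}{thm:bloc}
The minimum-power bloc postulate holds for $RM$.
\end{restate}
\begin{proof}
In the merged game, rename $I$ as $i$ and add $j$ as a dummy. By \textsc{(iso)} and \textsc{(dum-3)}, the bloc's power is unchanged. The resulting game has profiles $(w,w\mid z,z)$, so \textsc{(don-2)} applies.
\end{proof}

\subsection*{Proofs for Section 8}

\begin{restate}{thm:quar}
A quarrel preserves monotonicity, and the quarrel postulate holds for $RM$.
\end{restate}
\begin{proof}
Each entry of the new profile is nondecreasing in $S$, and its two middle entries lie between its first and its last. Hence $\hat\G$ is monotonic. Since $w\le\min(x,y)$ and $\max(x,y)\le z$, we have $\hat\G\preceq_i\G$. The quarrel treats $i$ and $j$ alike, so also $\hat\G\preceq_j\G$. Apply Theorem~\ref{thm:compare}.
\end{proof}

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
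\item Abizadeh, A. (2022). A recursive measure of voting power with partial decisiveness or efficacy. \emph{Journal of Politics} 84. doi:10.1086/717259.
\item Abizadeh, A., and A. Vetta (2021). A recursive measure of voting power that satisfies reasonable postulates. arXiv:2105.03006. Journal version: \emph{Games and Economic Behavior} 148 (2024), 535--565.
\item Abizadeh, A., and A. Vetta (2022). A general framework for a class of quarrels: the quarrelling paradox revisited. arXiv:2205.08353.
\item Banzhaf, J. F. (1965). Weighted voting doesn't work: a mathematical analysis. \emph{Rutgers Law Review} 19, 317--343.
\item Braham, M., and M. van Hees (2009). Degrees of causation. \emph{Erkenntnis} 71, 323--344.
\item Felsenthal, D. S., and M. Machover (1998). \emph{The Measurement of Voting Power: Theory and Practice, Problems and Paradoxes}. Edward Elgar.
\item Junker, U. (2004). QuickXplain: preferred explanations and relaxations for over-constrained problems. \emph{Proceedings of AAAI 2004}, 167--172.
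\item Kruskal, J. B. (1956). On the shortest spanning subtree of a graph and the traveling salesman problem. \emph{Proceedings of the American Mathematical Society} 7, 48--50.
\item Penrose, L. S. (1946). The elementary statistics of majority voting. \emph{Journal of the Royal Statistical Society} 109, 53--57.
\item Shapley, L. S., and M. Shubik (1954). A method for evaluating the distribution of power in a committee system. \emph{American Political Science Review} 48, 787--792.
\item Wright, R. W. (1985). Causation in tort law. \emph{California Law Review} 73, 1735--1828.
\end{list}

\end{document}
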